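\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F_+}
\renewcommand{\qedsymbol}{$\checkmark$}

\begin{document}
\title[Divergence of symmetric Birkhoff sums]{A short proof of the divergence of normalized symmetric Birkhoff sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aaronson, Kosloff and Weiss proved that no normalizing constants yield a pointwise ergodic theorem for the symmetric Birkhoff sums of an infinite measure preserving transformation. We give a short proof from Kac's formula and Egorov's theorem. The same argument improves Kosloff's bound on the ratio of the lower to the upper limit from $10001/10002$ to $0.755$.
\end{abstract}
\maketitle

\section*{\S0 Introduction}

\subsection*{Normalization by constants}
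Throughout, $T$ is an invertible, conservative, ergodic, measure preserving transformation of a $\sigma$-finite space $(X,\B,m)$ with $m(X)=\infty$. These assumptions then hold for $T^{-1}$ too. Write $\F:=\{A\in\B:\ 0<m(A)<\infty\}$ and
$$S_n(f):=\sum_{k=0}^{n-1}f\circ T^k,\quad S^-_n(f):=\sum_{k=0}^{n-1}f\circ T^{-k},\quad \Sigma_n(f):=\sum_{|k|<n}f\circ T^k.$$

By a theorem of Aaronson \cite{A77}, no constants $a_n>0$ keep $S_n(1_A)/a_n$ almost surely bounded away from both $0$ and $\infty$, for any $A\in\F$. For $\Sigma_n(1_A)$ such constants sometimes exist (see \cite{MS} and \cite{AKW}), and one might hope for an example with
\begin{equation}\label{conv}\tag{$\bigstar$}
\frac{\Sigma_n(1_A)}{a_n}\ \xrightarrow[n\to\infty]{}\ m(A)\quad\text{a.e.}\quad\forall\ A\in\F.
\end{equation}
The main theorem of Aaronson, Kosloff and Weiss \cite[Theorem 2]{AKW} says that there is none. We reprove it here (Theorem 2 in \S2), with no assumption on the $a_n$ other than positivity.

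\subsection*{Earlier proofs}
The proof in \cite{AKW} first uses bounded rational ergodicity to identify $a_n$ in terms of the return sequence of $T$. Aaronson's theorem and Egorov's theorem then supply an orbit which, at suitable times $n$, has almost all its visits on one side. A chain of lemmas compares the normalizing constants at $n/9$, $n/3$, $8n/9$ and $n$ until a contradiction appears. Kosloff \cite{K} made these lemmas quantitative. A related problem at small scales, on one-sided and symmetric densities of measures on $\mathbb R$, was studied by Mattila \cite{M}.

From \cite{AKW} we keep the Egorov set, the one-sided orbit, and the idea of covering and packing with intervals centred at visits to the Egorov set. The change is in the choice of intervals. Our radii are the $2k$-th and the $3k$-th return times of the orbit, and the normalizing constants at these times can be read off at once. Rational ergodicity and all of the comparison lemmas then become unnecessary.

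The form of Aaronson's theorem which we need is proved in \S1, so that \S1 and \S2 together contain the whole proof. In \S3, which is not needed for Theorem 2, we keep track of the constants.

\section*{\S1 Preliminaries}

\subsection*{Kac's formula}
Let $C\in\F$ and let $\varphi(x):=\min\{n\ge1:\ T^nx\in C\}$, which is finite a.e. The sets $T^j(C\cap[\varphi>j])$, $j\ge0$, partition $X$ mod $m$ according to the time elapsed since the latest visit to $C$. This gives Kac's formula (see \cite[\S1.5]{IET}):
\begin{equation}\label{kac}
\int_C S_{\varphi}(1_E)\,dm=m(E)\qquad\forall\ E\in\B.
\end{equation}
In particular, taking $E=\bigcup_{k=0}^{n-1}T^kC$,
\begin{equation}\label{L}
L(n):=\int_C(\varphi\wedge n)\,dm=m\Big(\bigcup_{k=0}^{n-1}T^kC\Big)=m\Big(\bigcup_{k=0}^{n-1}T^{-k}C\Big)\ \uparrow\ \infty.
\end{equation}

\subsection*{One-sided sums}
The next statement is due to Aaronson \cite{A77}. Inducing and truncating the return time are the usual tools for it (compare \cite[Ch.~2]{IET}); we conclude by dominated convergence.

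\begin{proposition}\label{one}
Let $B\in\F$ and $a_n>0$. For a.e.\ $x\in B$,
$$\varlimsup_{n\to\infty}\frac{S_n(1_B)(x)}{a_n}<\infty\quad\Longrightarrow\quad\varliminf_{n\to\infty}\frac{S_n(1_B)(x)}{a_n}=0.$$
\end{proposition}

\begin{proof}
If not, then since $S_n(1_B)\ge1$ on $B$, there is an $M\in\mathbb N$ for which
$$C:=\{x\in B:\ M^{-1}a_n\le S_n(1_B)(x)\le Ma_n\ \ \forall\ n\ge1\}$$
has positive measure. Let $\varphi$ and $L$ be as above for this $C$.

Starting the count at the first visit to $C$ shows that $S_n(1_C)\le Ma_n$ on all of $X$. By \eqref{L}, $S_n(1_C)$ vanishes off a set of measure $L(n)$. Integrating,
$$n\,m(C)\le Ma_nL(n)\qquad\forall\ n\ge1.$$
Hence for $x\in C$, $n\ge1$ and $j:=\varphi(x)\wedge n$,
$$\frac{\varphi(x)\wedge n}{L(n)}\le\frac{j}{L(j)}\le\frac{Ma_j}{m(C)}\le\frac{M^2}{m(C)}\,S_{\varphi(x)}(1_B)(x).$$
The right side does not depend on $n$ and is integrable on $C$ by \eqref{kac}. By \eqref{L}, the left side tends to $0$ a.e.\ and has integral $1$ over $C$ for every $n$. This contradicts the dominated convergence theorem.
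\end{proof}

\section*{\S2 Normalized symmetric sums do not converge}

\begin{theorem}[Aaronson, Kosloff and Weiss]\label{main}
There are no constants $a_n>0$ for which \eqref{conv} holds.
\end{theorem}

\begin{proof}
Assume \eqref{conv} and fix $A\in\F$. By Egorov's theorem, $\Sigma_n(1_A)/a_n\to m(A)$ uniformly on some $B\subset A$ with $m(B)>\frac23m(A)$. Rescale $m$ and $(a_n)$ so that $m(B)=1$. Then $m(A)<\frac32$.

\smallskip\noindent\emph{The orbit.}
By \eqref{conv}, $S_n^-(1_B)\le\Sigma_n(1_B)\sim a_n$ a.e. So conservativity and Proposition \ref{one} for $T^{-1}$ give a point $x\in B$ with infinitely many forward visits to $B$, at times $0=t_0<t_1<\cdots$, and an infinite set $K\subset\mathbb N$, such that
$$\Sigma_r(1_B)(x)\sim a_r\ \ (r\to\infty)\qquad\&\qquad S_n^-(1_B)(x)=o(a_n)\ \ (n\to\infty,\ n\in K).$$

From now on $n\to\infty$ in $K$. Let $k=k(n)$ be the largest integer with $t_{3k}\le n$, so that $k\to\infty$, and put
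$$p:=t_{2k},\qquad q:=t_{3k}.$$
We have $3k\sim S_n(1_B)(x)\sim a_n$, so the orbit visits $B$ only $o(k)$ times during $(-n,0]$. Since $p<q\le n$, it follows that
$$a_p\sim\Sigma_p(1_B)(x)\sim2k\qquad\&\qquad a_q\sim\Sigma_q(1_B)(x)\sim3k.$$

\smallskip\noindent\emph{The count.}
Let $N(c,r):=\Sigma_r(1_A)(T^cx)$ be the number of visits of $x$ to $A$ during the open interval $(c-r,c+r)$. The points $x$, $T^px$, $T^qx$ lie in $B$, where the convergence is uniform. Therefore
\begin{equation}\label{counts}
N(c,p)\sim2k\,m(A)\quad\&\quad N(c,q)\sim3k\,m(A)\qquad\text{for } c=0,\,p,\,q.
\end{equation}
In particular $N(p,p)<3k$ for large $n\in K$. The interval $(0,2p)$ then cannot contain all of $t_1,\dots,t_{3k}$, that is, $q\ge2p$. This makes $(-p,p)$ and $(q-p,q+p)$ disjoint subintervals of $(p-q,p+q)$, whence
\begin{equation}\label{pack}
N(0,p)+N(q,p)\le N(p,q).
\end{equation}
Dividing by $k\,m(A)$ and using \eqref{counts}, we obtain $2+2\le3$, a contradiction.
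\end{proof}

\subsection*{Remark on integrable functions}
Hopf's ratio ergodic theorem \cite{H}, applied to $T$ and to $T^{-1}$, gives
\begin{equation}\label{hopf}
\frac{\Sigma_n(f)}{\Sigma_n(1_A)}\ \xrightarrow[n\to\infty]{}\ \frac1{m(A)}\int_Xf\,dm\quad\text{a.e.}\quad\forall\ f\in L^1(m),\ A\in\F.
\end{equation}
Thus Theorem \ref{main} also rules out a.e.\ convergence of $\Sigma_n(f)/a_n$ to $\int_Xf\,dm$ for any single $f\in L^1(m)$ with nonzero integral.

\section*{\S3 The size of the oscillation}

Let $a_n>0$ and $A\in\F$. Since $\Sigma_n(1_A)\to\infty$ a.e.\ and $|\Sigma_n(1_A)\circ T-\Sigma_n(1_A)|\le1$, the lower and upper limits of $\Sigma_n(1_A)/a_n$ are $T$-invariant, hence a.e.\ constant. By \eqref{hopf} there are $0\le\ell\le u\le\infty$ such that for every $A\in\F$,
\begin{equation}\label{lu}
\varliminf_{n\to\infty}\frac{\Sigma_n(1_A)}{a_n}=\ell\,m(A)\quad\&\quad\varlimsup_{n\to\infty}\frac{\Sigma_n(1_A)}{a_n}=u\,m(A)\quad\text{a.e.}
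\end{equation}
Kosloff \cite[Theorem 1]{K} showed that $\ell/u\le10001/10002$ whenever $0<\ell<\infty$.

\begin{theorem}\label{gap}
If $0<\ell\le u<\infty$, then $\rho:=u/\ell$ satisfies $\rho^3\ge\rho+1$. In particular $\rho>1.3247$ and $\ell/u<0.755$.
\end{theorem}

\begin{proof}
Fix $\lambda>R>\rho$ and $A\in\F$. By Egorov's theorem there is $B\subset A$ with $\rho\,m(A)<R\,m(B)$ on which both $\inf_{r\ge n}\Sigma_r(1_A)/a_r$ and $\sup_{r\ge n}\Sigma_r(1_A)/a_r$ converge uniformly to the limits in \eqref{lu}.

Since $u<\infty$, we can choose, as in \S2, a point $x\in B$ at which \eqref{lu} holds for $B$, with forward visits to $B$ at times $0=t_0<t_1<\cdots$, and an infinite $K\subset\mathbb N$ along which $S_n^-(1_B)(x)=o(a_n)$. Define $N(c,r)$ as before. Because
$$\frac1R<\frac{\ell\,m(A)}{u\,m(B)}\qquad\&\qquad\frac{u\,m(A)}{\ell\,m(B)}<R,$$
there is an $r_0$ such that
\begin{equation}\label{R}
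\frac1R\le\frac{N(c,r)}{\Sigma_r(1_B)(x)}\le R\qquad\text{whenever } r\ge r_0\ \ \&\ \ T^cx\in B.
\end{equation}

Let $n\to\infty$ in $K$, let $k$ be the largest integer with $t_{\lceil\lambda k\rceil}\le n$, and put
$$p:=t_k,\qquad q:=t_{\lceil\lambda k\rceil}.$$
As $\ell>0$, $S_n^-(1_B)(x)$ is negligible compared with $\Sigma_n(1_B)(x)$, and so also compared with $S_n(1_B)(x)\sim\lambda k$. Hence
$$\Sigma_p(1_B)(x)\sim k\qquad\&\qquad\Sigma_q(1_B)(x)\sim\lambda k.$$
By \eqref{R}, $N(p,p)\le Rk+o(k)<\lambda k$ for large $n\in K$. As in \S2, this forces $q\ge2p$, and \eqref{pack} holds. Now $N(0,p)\ge k$, and \eqref{R} bounds the other two terms of \eqref{pack}, giving
$$k+\frac kR\le R\lambda k+o(k).$$
Thus $1+1/R\le R\lambda$. Letting $R$ and $\lambda$ decrease to $\rho$ yields $\rho+1\le\rho^3$.
\end{proof}

\subsection*{Question}
What is the infimum of $u/\ell$ over all $T$ and $(a_n)$ with $0<\ell\le u<\infty$? This is a variant of a question raised in \cite{AKW} and \cite{K}. Theorem \ref{gap} shows that it exceeds $1.3247$, and the examples in \cite[Theorem 5]{AKW} show that it is at most $2$.

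\begin{thebibliography}{9}

\bibitem{A77}
J. Aaronson, \emph{On the ergodic theory of non-integrable functions and infinite measure spaces}, Israel J. Math. \textbf{27} (1977), 163--173.

\bibitem{IET}
J. Aaronson, \emph{An introduction to infinite ergodic theory}, Mathematical Surveys and Monographs, vol.~50, American Mathematical Society, Providence, RI, 1997.

\bibitem{AKW}
J. Aaronson, Z. Kosloff and B. Weiss, \emph{Symmetric Birkhoff sums in infinite ergodic theory}, Ergodic Theory Dynam. Systems \textbf{37} (2017), 2394--2416. Results are quoted from arXiv:1307.7490.

\bibitem{H}
E. Hopf, \emph{Ergodentheorie}, Ergebnisse der Mathematik und ihrer Grenzgebiete, vol.~5, Springer, Berlin, 1937.

\bibitem{K}
Z. Kosloff, \emph{A universal divergence rate for symmetric Birkhoff sums in infinite ergodic theory}, Trans. Amer. Math. Soc. \textbf{369} (2017), 6373--6388. Results are quoted from arXiv:1412.1242.

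\bibitem{M}
P. Mattila, \emph{Densities of measures on the real line}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{4} (1978/79), 53--61.

\bibitem{MS}
F. Maucourant and B. Schapira, \emph{Distribution of orbits in $\mathbb R^2$ of a finitely generated group of $SL(2,\mathbb R)$}, arXiv:1204.5158.

\end{thebibliography}
\end{document}
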